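\documentclass[12pt]{amsart}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\M}{\mathscr{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\IP}{I_{\rm Pascal}}
\newcommand{\NP}{N_{\rm Pascal}}
\newcommand{\MP}{\M_{\rm Pascal}}
\DeclareMathOperator{\Grass}{Gr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Pascal's Equations as Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hexagon inscribed in a conic, together with the three points in which its opposite sides meet, determines a matroid variety in $\Grass(3,9)$. Sidman, Traves, and Wheeler showed that the ideal of this variety contains a quartic, three independent cubics, and three independent quadrics that do not follow from the collinearities of the configuration. We give a short proof by evaluating all seven polynomials on one matrix, where they become the seven proper monomial divisors of $t_7t_8t_9$. The same evaluation gives their independence across degrees, which was previously checked by computer. We then extend the result to more points on a conic and show that the seven polynomials are minimal generators.
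\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $x\in\Grass(3,n)$ be the row span of a complex $3\times n$ matrix, and let $\M_x$ be the matroid of its columns. The points with the same matroid as $x$ form one of the strata studied by Gel'fand, Goresky, MacPherson, and Serganova \cite{ggms}. The ideal $I_x$ of the closure of this stratum contains the ideal $N_x$ generated by the Pl\"ucker coordinates that vanish at $x$. For positroids there is no difference between the two, by work of Knutson, Lam, and Speyer \cite{kls}. In general, incidence theorems can force further equations.

Sidman, Traves, and Wheeler \cite[Theorem 3.0.2]{stw} found seven such equations for the configuration of Pascal's Theorem: a quartic, three cubics, and three quadrics. They showed that none lies in $N_x$ and that those of each degree are independent, meaning that none is a combination of the others over the coordinate ring. Their proof treats the three degrees separately. It constructs a different degenerate configuration for each, and obtains the required nonvanishing from the converse of Pascal's Theorem in the first case and from the incidences in a figure in the other two. Independence across degrees is a Macaulay2 computation \cite[Remark 3.0.3]{stw}.

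Later work has sought a complete set of equations, in the polynomial ring on the matrix entries. Liwski and Mohammadi \cite{lm} made systematic the operation of replacing a point by the meet of two lines through it, and they found further equations for the Pascal configuration. Liwski, Mohammadi, and Vandebrouck \cite[Theorems A and B]{lmv} determined its ideal up to radical. They also decomposed the variety cut out by the collinearities, three of whose components arise by making one intersection point the zero vector.

Our proof replaces the three cases and the computer calculation by a single ring homomorphism to $\C[t_7,t_8,t_9]$. It sends $N_x$ into $\langle t_7t_8t_9\rangle$ and the seven equations to
\[
1,\qquad t_7,\ t_8,\ t_9,\qquad t_7t_8,\ t_7t_9,\ t_8t_9,
\]
so that independence becomes a question of divisibility of monomials. The seven polynomials, the reason they vanish on the stratum, and the use of matrices with zero columns all come from \cite{stw}. The new step is to substitute \emph{variable multiples} of the meets for the three intersection points, on one fixed hexagon that lies on no conic.

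Section \ref{sec:background} fixes notation. Section \ref{sec:pascal} contains the entire proof of the main result, Theorem \ref{thm:main}. In Section \ref{sec:general} we use the same substitution for two extensions: Theorem \ref{thm:more} allows any number of points on the conic, and Theorem \ref{thm:minimal} shows that the seven polynomials are minimal generators.

\section{Brackets and meets}
\label{sec:background}

We recall the two ideals of a matroid in \S\ref{sec:ideals} and the one formula that we need from the Grassmann-Cayley algebra in \S\ref{sec:meets}. Fuller accounts of brackets and meets are in \cite{rg,sturmfels}.

\subsection{The ideals of a matroid}
\label{sec:ideals}

Let $p_1,\dots,p_n$ be the columns of a $3\times n$ matrix of indeterminates. The homogeneous coordinate ring $\C[\Grass(3,n)]$ is the algebra generated by the \emph{brackets} $[ijk]=\det(p_i,p_j,p_k)$, graded so that each bracket has degree one. Evaluation on any $3\times n$ matrix with entries in a commutative $\C$-algebra is therefore a ring homomorphism.

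The ideal $I_x$ consists of the bracket polynomials that vanish on every complex matrix with column matroid $\M_x$. It contains the homogeneous ideal $N_x$ generated by the brackets of the nonbases of $\M_x$.

\subsection{The meet of two lines}
\label{sec:meets}

The \emph{meet} of $ij$ and $kl$ is the vector
\begin{equation}
\label{eq:meet}
q=ij\wedge kl=[ikl]\,p_j-[jkl]\,p_i .
\end{equation}
Expanding by linearity in the last column gives the identities
\begin{equation}
\label{eq:incidence}
\det(p_i,p_j,q)=\det(p_k,p_l,q)=0 .
\end{equation}
So if $p_i,p_j$ and $p_k,p_l$ span two planes in $\C^3$, then $q$ lies in both.

\section{The seven equations of the Pascal matroid}
\label{sec:pascal}

Pascal's Theorem says that if $P_1,\dots,P_6$ are distinct points on a nondegenerate conic, then
\begin{equation}
\label{eq:points}
P_7=\overline{P_1P_2}\cap\overline{P_4P_5},\qquad
P_8=\overline{P_2P_3}\cap\overline{P_5P_6},\qquad
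P_9=\overline{P_3P_4}\cap\overline{P_6P_1}
\end{equation}
are collinear. As in \cite{stw}, let $\MP$ be the matroid of such a configuration with no extra collinearities. It has rank three, and its nonbases are
\begin{equation}
\label{eq:nonbases}
127,\quad 457,\quad 238,\quad 568,\quad 349,\quad 169,\quad 789 .
\end{equation}
Write $\NP\subseteq\IP$ for its two ideals, and put
\[
q_7=12\wedge45,\qquad q_8=23\wedge56,\qquad q_9=34\wedge61 .
\]
For $S\subseteq\{7,8,9\}$ define
\[
F_S=\det(u_7,u_8,u_9),\qquad\text{where}\quad
u_i=\begin{cases}p_i&\text{if } i\in S,\\ q_i&\text{if } i\notin S.\end{cases}
\]
By Equation \eqref{eq:meet}, $F_S$ is a homogeneous bracket polynomial of degree $4-|S|$. For example, $F_{789}=[789]$ and $F_{78}=[361][784]-[461][783]$. Up to sign, $F_\emptyset$, $F_i$, and $F_{ij}$ are the quartic $f$, the cubics $g_i$, and the quadrics $h_{ij}$ of \cite{stw}. The following statement contains both Theorem 3.0.2 and Remark 3.0.3 of that paper.

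\begin{thm}[Sidman-Traves-Wheeler]
\label{thm:main}
The seven polynomials $F_S$ with $S\subsetneq\{7,8,9\}$ lie in $\IP$, and none of them lies in the ideal generated by $\NP$ and the other six. In particular, $\IP\setminus\NP$ contains a quartic, three independent cubics, and three independent quadrics.
\end{thm}

\begin{proof}
\noindent{\bf Vanishing}: In a matrix with matroid $\MP$, the pairs $p_1,p_2$ and $p_4,p_5$ span distinct planes, whose intersection is spanned by $p_7$. Thus $q_7$ is a scalar multiple of $p_7$, and likewise $q_8$ and $q_9$ are multiples of $p_8$ and $p_9$. The value of each $F_S$ is then a multiple of $[789]=0$, so $F_S\in\IP$.
\smallskip

\noindent{\bf Independence}: Let $\varphi\colon\C[\Grass(3,9)]\to\C[t_7,t_8,t_9]$ be evaluation on
\[
A(t)=\left(\begin{array}{cccccc|ccc}
1&1&0&0&0&1&0&-t_8&0\\
0&1&1&1&0&0&t_7&0&0\\
0&0&0&1&1&1&0&0&t_9
\end{array}\right).
\]
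On this matrix $[145]=[245]=[256]=[356]=[361]=[461]=1$. In terms of the standard basis, Equation \eqref{eq:meet} gives
\[
q_7=p_2-p_1=e_2,\qquad q_8=p_3-p_2=-e_1,\qquad q_9=p_4-p_3=e_3 .
\]
Hence $\det(q_7,q_8,q_9)=1$ and $p_i=t_iq_i$ for $i=7,8,9$, and so
\[
\varphi(F_S)=t^S:=\prod_{i\in S}t_i\qquad\text{for every }S\subseteq\{7,8,9\}.
\]
By Equation \eqref{eq:incidence}, $\varphi$ kills the brackets of the first six triples in \eqref{eq:nonbases}. The remaining generator of $\NP$ is $F_{789}$.

Suppose that one of the seven, $F_S$, lies in the ideal generated by $\NP$ and the other six. By homogeneity we may discard the generators of degree greater than that of $F_S$. Applying $\varphi$ then puts $t^S$ in the ideal generated by the monomials $t^T$ with $T\neq S$ and $|T|\geq|S|$. This is impossible, because none of them divides $t^S$.
\end{proof}

\begin{rmk}
The first six columns of $A(t)$ are the vertices of a triangle and the midpoints of its sides, in barycentric coordinates. The choice is only a convenience: any six vectors with $\det(q_7,q_8,q_9)\ne0$ give the same monomials up to a common nonzero factor. The proof uses neither Pascal's Theorem nor its converse.
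\end{rmk}

\section{Extensions}
\label{sec:general}

\subsection{Any number of points on a conic}

For $n$ points on a conic, \cite[Theorem 4.1.1]{stw} gives $n-5$ independent quartics in $I_x\setminus N_x$, each accompanied by three cubics and three quadrics. We show that all $7(n-5)$ polynomials are jointly independent. Since the points need not be general, we first list the extra collinearities that can occur.

\begin{lem}
\label{lem:triples}
Suppose that no three of $P_1,\dots,P_6\in\PP^2$ are collinear, and define $P_7,P_8,P_9$ by \eqref{eq:points}. Then every collinear triple among the nine points either appears in \eqref{eq:nonbases} or is one of $367$, $148$, $259$.
\end{lem}

\begin{proof}
No vertex of the hexagon lies on two opposite sides, so $P_7$ is not a vertex. Each of the other four sides meets $\overline{P_1P_2}$ or $\overline{P_4P_5}$ in a vertex, and therefore misses $P_7$. The same reasoning applies to $P_8$ and $P_9$. So the nine points are distinct, and each side contains exactly three of them.

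Consider a collinear triple that does not lie on a side. It contains at least one of $7,8,9$. If it contains $7$, its vertices belong to $\{3,6\}$, since the line joining $P_7$ to any other vertex is a side. Similarly, its vertices belong to $\{1,4\}$ if it contains $8$, and to $\{2,5\}$ if it contains $9$. These pairs are disjoint, so the triple is $367$, $148$, $259$, or $789$.
\end{proof}

Let $P_1,\dots,P_n$, with $n\ge6$, now be distinct points on a nondegenerate conic. Put
\[
Q=\overline{P_1P_2}\cap\overline{P_4P_5},\qquad
Q_k'=\overline{P_2P_3}\cap\overline{P_5P_k},\qquad
Q_k''=\overline{P_3P_4}\cap\overline{P_kP_1}\qquad(6\le k\le n).
\]
Coordinates for all of these points and the $P_j$ determine a point $x\in\Grass(3,3n-9)$. Let $F_{S,k}$ be the polynomial $F_S$ written in the nine columns
\[
E_k=(P_1,\dots,P_5,P_k,Q,Q_k',Q_k'').
\]

\begin{thm}
\label{thm:more}
The $7(n-5)$ polynomials $F_{S,k}$, with $S\subsetneq\{7,8,9\}$ and $6\le k\le n$, lie in $I_x$. None of them lies in the ideal generated by $N_x$ and the others.
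\end{thm}

\begin{proof}
No three of the $P_j$ are collinear, and by Pascal's Theorem each $E_k$ has all the collinearities in \eqref{eq:nonbases}. So the vanishing argument of Theorem \ref{thm:main} gives $F_{S,k}\in I_x$.

Fix $k$, substitute $A(t)$ for the columns $E_k$, and set all other columns to zero. The brackets $[367]$, $[148]$, and $[259]$ vanish on $A(t)$, because each has two proportional columns. By Lemma \ref{lem:triples}, the substitution therefore sends $N_x$ into $\langle t_7t_8t_9\rangle$. It sends $F_{S,k}$ to $t^S$. For $l\neq k$ it sends $F_{S,l}$ to zero, since the middle column of that determinant is linear in the coordinates of either $Q_l'$ or $P_l$. The last paragraph of the proof of Theorem \ref{thm:main} now applies.
\end{proof}

\subsection{Minimal generators}

We return to $\MP$. Theorem \ref{thm:main} leaves open whether some $F_S$ follows from other elements of $\IP$ of smaller degree. Letting the hexagon vary rules this out. Let $\mathfrak m\subset\C[\Grass(3,9)]$ be the ideal generated by all brackets.

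\begin{thm}
\label{thm:minimal}
The seven polynomials $F_S$ with $S\subsetneq\{7,8,9\}$ are linearly independent modulo $\NP+\mathfrak m\IP$. Consequently, every homogeneous generating set of $\IP$ includes at least three quadrics, three cubics, and one quartic.
\end{thm}

\begin{proof}
Let $B$ be the polynomial ring in the $18$ coordinates of $p_1,\dots,p_6$, each of degree one. Define $\Phi\colon\C[\Grass(3,9)]\to B[t_7,t_8,t_9]$ by substituting $t_iq_i$ for $p_i$ when $i=7,8,9$. Then
\[
\Phi(\NP)\subseteq\langle t_7t_8t_9\rangle\qquad\text{and}\qquad\Phi(F_S)=t^SF_\emptyset ,
\]
where $F_\emptyset$ is a nonzero form of degree $12$ in $B$.

We claim that if $G\in\IP$, then no coefficient $c\in B$ of $\Phi(G)$ has a term of degree less than $12$. Call $(p_1,\dots,p_6)$ \emph{good} if it represents six distinct points on a nondegenerate conic for which none of $367$, $148$, $259$ is collinear. For a good tuple the vectors $q_i$ are nonzero. By Pascal's Theorem and Lemma \ref{lem:triples}, the matrix $(p_1,\dots,p_6,t_7q_7,t_8q_8,t_9q_9)$ then has matroid $\MP$ whenever $t_7t_8t_9\neq0$. Hence $c$ vanishes on all good tuples. Rescaling the vectors preserves goodness, so each component $c'$ of $c$ that is homogeneous in every $p_j$ vanishes on them too.

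If $\deg c'<12$, then $c'$ has degree at most one in some $p_j$. Goodness is invariant under cyclic relabeling of the hexagon, so we may assume $j=6$. Fix $p_1,\dots,p_5$ with every three independent, and let $C$ be the nondegenerate conic through the corresponding points. A sixth point of $C$ completes a good tuple unless it lies on one of the three lines joining
\[
P_3\text{ to }\overline{P_1P_2}\cap\overline{P_4P_5},\qquad
P_5\text{ to }\overline{P_1P_4}\cap\overline{P_2P_3},\qquad
P_1\text{ to }\overline{P_2P_5}\cap\overline{P_3P_4}.
\]
Thus $c'(p_1,\dots,p_5,\,\cdot\,)$ is a form of degree at most one that vanishes at infinitely many points of $C$, so it is zero. These choices of $p_1,\dots,p_5$ are dense, so $c'=0$, which proves the claim.

Every term in the image of a bracket under $\Phi$ has positive degree in $B$. By the claim, every term of an element of $\Phi(\mathfrak m\IP)$ has degree greater than $12$ in $B$. Now suppose that $\sum_S a_SF_S\in\NP+\mathfrak m\IP$, where $a_S\in\C$ and $S$ runs over the proper subsets of $\{7,8,9\}$. Applying $\Phi$ and taking the degree $12$ part of the coefficient of $t^S$ gives $a_SF_\emptyset=0$, so $a_S=0$. The last assertion follows because any homogeneous generating set of $\IP$ spans the graded vector space $\IP/(\NP+\mathfrak m\IP)$.
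\end{proof}

\end{document}
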